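\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ep{\varepsilon}
\def\ga{\gamma}
\def\la{\lambda}
\def\al{\alpha}
\def\Om{\Omega}
\def\MM{\mathcal M}
\def\TT{\mathcal T}
\def\EE{\mathcal E}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\aup{a^{\uparrow}}
\def\adown{a^{\downarrow}}
\def\Ce{\mathbf{C}_e}
\newcommand\hyp[1]{{\rm\textbf{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{A short proof of Melnikov chaos\\ in piecewise-smooth planar systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

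\begin{abstract}
We consider a small non-autonomous perturbation of a planar system which is discontinuous along a curve $\Om^0$ and has a trajectory homoclinic to a saddle lying on $\Om^0$. Calamai, Franca and Posp\'\i\v sil proved that, if there is no sliding near the saddle, the sign changes of the Melnikov function produce a chaotic pattern. Their proof extends over three papers.

We give a short, self-contained proof of their main theorems, with the same regularity and estimates and with a weaker condition on the time gaps. We cut the trajectory at all its crossings with $\Om^0$ and take the crossing times as the only unknowns. Each piece then solves a smooth two-point problem, and the Poincar\'e--Miranda theorem makes the pieces fit together.
\end{abstract}

{\bf Keywords: piecewise-smooth systems, Melnikov function, homoclinic chaos, Lin's method, Poincar\'e--Miranda theorem.}

\section{Introduction}

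This paper concerns the chaotic solutions of the planar system
\begin{equation}\label{PS}\tag{PS}
\dot x=f^\pm(x)+\ep g(t,x,\ep),\qquad x\in\Om^\pm .
\end{equation}
Here $\Om\subset\R^2$ is open, $\Om^\pm=\{x\in\Om\mid \pm G(x)>0\}$, and $0$ is a regular value of $G$, so that $\Om^0=G^{-1}(0)$ is a curve. The functions $f^\pm$, $g$, $G$ are of class $C^r_b$, $r>1$, on $\Om^\pm\cup\Om^0$, $\R\times\Om\times\R$ and $\Om$ respectively. That is, their $C^r$ norms are finite, in the H\"older sense if $r$ is not an integer. The origin lies on $\Om^0$ and is a saddle of both $f^+$ and $f^-$. For $\ep=0$ a homoclinic trajectory $\ga$ leaves it through $\Om^-$, crosses $\Om^0$ at $\ga(0)$ and returns through $\Om^+$.

For smooth systems, the relation between chaos and the zeros of the Melnikov function is classical, see Melnikov \cite{Me} and Palmer \cite{Pa}. Degenerate zeros were treated topologically by Battelli and Fe\v ckan \cite{BF02}. The same authors \cite{BF11} obtained chaos for discontinuous systems whose saddle is off the discontinuity set. The recent homoclinic theorems of Buzzi, Santana and Silva \cite{BSS} also require the fixed point to be off that set.

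When the saddle lies on $\Om^0$, the flow need not be differentiable there, and the picture changes. The homoclinic trajectory still persists \cite{CF}, but sliding near the saddle can rule out chaos \cite{FP}. Calamai, Franca and Posp\'\i\v sil \cite{CFP} proved that chaos does occur in the absence of sliding, and theirs is the only proof known to us. It starts from the estimates of \cite{CFP1} on the return map to $\Om^0$ and on its flight time. These feed a selection of nested intervals, developed in \cite{CFP2}, which gives solutions chaotic in one time direction. In \cite{CFP} the selection is repeated along arbitrary paths of initial data. A lemma of plane topology then yields two continua, one for the past and one for the future, and these are shown to intersect.

The proof given here uses none of these steps. Given two distant times $\theta<m$, we look for a solution of the \emph{smooth} equation $\dot x=f^++\ep g$ which follows $\ga(t-\theta)$ and lies on $\Om^0$ at both $t=\theta$ and $t=m$. The transversality hypotheses make this problem uniformly well posed, so a contraction solves it. The same holds for $f^-$ in backward time. A chain of such arcs has one scalar jump along $\Om^0$ at each junction. Near $\ga(0)$ the jump is, to first order, $\ep$ times the Melnikov function. Near the origin, the absence of sliding puts the two endpoints on the same branch of $\Om^0\setminus\{0\}$. Since a longer arc ends closer to the origin, this jump changes sign as $m$ is moved. Thus each jump changes sign with its own junction time, and the Poincar\'e--Miranda theorem cancels all of them at once.

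The general strategy is not new. Boundary value problems for the passage near a saddle go back to Shilnikov, see \cite{SSTC}, and chains of arcs with small jumps are the basis of Lin's method \cite{Lin}. Gluing at the crossings with the discontinuity set is used in \cite{BF11}, and Hua and Liu \cite{HL} adapted Lin's method to find periodic orbits near a non-smooth homoclinic loop. The Melnikov integral is obtained from the adjoint equation, as in \cite{Pa}, and the compactness argument in Lemma~\ref{L.linear} is a familiar one in gluing constructions. What shortens the proof is prescribing the time of the crossing near the saddle as well, and then determining it by a sign change.

In \S\ref{S.main} we state the hypotheses and the results. In \S\ref{S.prel} we construct the arcs, in \S\ref{S.match} we join them, and in \S\ref{S.proof} we deduce the main theorems. The semi-conjugacy with the Bernoulli shift is obtained in \S\ref{S.shift}, and \S\ref{S.ex} contains an example concerning the phase estimates.

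\section{Statement of the main results}\label{S.main}

\subsection{Basic assumptions, constants and notation}

A \emph{solution} of \eqref{PS} is a continuous, piecewise $C^1$ function which satisfies the equation in $\Om^\pm$ and meets $\Om^0$ only at isolated times. The constant $0$ also counts as a solution. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the supremum norm, and $a\wedge b=a_1b_2-a_2b_1$. The following hypotheses, taken from \cite{CFP}, are \emph{assumed throughout}.

\begin{description}
\item[F0] $0\in\Om^0$, $f^\pm(0)=0$, and $f^\pm_x(0)$ has eigenvalues $\la_s^\pm<0<\la_u^\pm$.
\item[F1] The corresponding eigenvectors $v_s^\pm$, $v_u^\pm$ are transversal to $\Om^0$. We scale them so that $\nabla G(0)\cdot v_s^\pm=\nabla G(0)\cdot v_u^\pm=\pm1$.
\item[F2] The polyline $\{cv_u^+\mid c\ge0\}\cup\{cv_u^-\mid c\ge0\}$ separates $v_s^+$ from $v_s^-$.
\item[K] For $\ep=0$ there is a solution $\ga$ homoclinic to $0$, with $\ga(t)\in\Om^\pm$ for $\pm t>0$ and $\nabla G(\ga(0))\cdot f^\pm(\ga(0))>0$.
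\item[G] $g(t,0,\ep)=0$ for all $t\in\R$ and $\ep\ge0$.
\end{description}

Let $\Gamma=\ga(\R)\cup\{0\}$ and $n=\nabla G(\ga(0))/|\nabla G(\ga(0))|$. The Melnikov function is $\MM=\MM^-+\MM^+$, where
\begin{gather*}
\MM^\pm(\theta)=\frac1{n\cdot f^\pm(\ga(0))}\int_{\{\pm t>0\}}\psi^\pm(t)\wedge g(t+\theta,\ga(t),0)\,dt,\\
\psi^\pm(t)=\exp\Big(-\int_0^t\tr f_x^\pm(\ga(\tau))\,d\tau\Big)f^\pm(\ga(t)).
\end{gather*}
For $0<\ep<1$ we set
\[
\kappa=\min\{r-1,1\},\qquad L^+=\frac{|\ln\ep|}{|\la_s^+|},\qquad L^-=\frac{|\ln\ep|}{\la_u^-},\qquad \Theta=3\max\{L^+,L^-\}.
\]

\subsection{Recurrence assumptions and main theorems}

Let $\TT=(T_j)_{j\in\Z}$ be an increasing sequence with $\MM(T_{2j})=0$. Each condition below is meant for all $j\in\Z$. The positive constants $C_M$, $\mu$, $\Lambda$ and the function $\omega_M$ are fixed before $\ep$.

The classical non-degeneracy condition is
\begin{equation}\label{nondeg}
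|\MM'(T_{2j})|>C_M .
\end{equation}
A weaker condition is that there are $\aup_j<T_{2j}<\adown_j$ with
\begin{equation}\label{minimal}
\adown_j-\aup_j\le\Lambda,\qquad \MM(\aup_j)\MM(\adown_j)<0,\qquad |\MM(\aup_j)|,\ |\MM(\adown_j)|\ge\mu .
\end{equation}
It may be supplemented by
\begin{equation}\label{isolated}
|\MM(\theta)|\ge\omega_M(|\theta-T_{2j}|)\qquad\text{for }\theta\in[\aup_j,\adown_j],
\end{equation}
where $\omega_M$ is continuous and strictly increasing on $[0,\Lambda]$, and $\omega_M(0)=0$. In these cases the condition on the time gaps is
\begin{equation}\label{gap1}
T_{j+1}-T_j\ge\Lambda+\Theta .
\end{equation}
The weakest setting uses only the following assumption.
\begin{description}
\item[P1] There are $\bar c>0$ and $(b_i)_{i\in\Z}$ with $b_{i+1}-b_i\ge1/10$, $\MM(b_{2i})<-\bar c$ and $\MM(b_{2i+1})>\bar c$.
\end{description}
In this case let $[\beta_j,\beta_j']$ be an interval $[b_i,b_{i+1}]$ containing $T_j$, and let $B_j$ be its length. The condition on the gaps becomes
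\begin{equation}\label{gap2}
T_{j+1}-T_j\ge\max\{B_j,B_{j+1}\}+\Theta .
\end{equation}

Let $\EE=\{0,1\}^\Z$. Given $c^*>0$ and $e\in\EE$, a solution $x$ on $\R$ has \emph{property $\Ce$ with phases $(\al_j)$} if
\begin{equation}\label{Ce}
|x(t)-e_j\,\ga(t-T_{2j}-\al_j)|\le c^*\ep\qquad\text{for }t\in[T_{2j-1},T_{2j+1}]
\end{equation}
and all $j\in\Z$. We denote by $x(\cdot,\tau;\xi)$ the solution which equals $\xi$ at time $\tau$. Its uniqueness and its existence on $\R$ are part of the conclusions below.

\begin{theorem}\label{T1}
Let $r\ge2$. There are $c^*,\ep_0>0$ such that the following holds for $0<\ep\le\ep_0$, every $\TT$ satisfying \eqref{nondeg} and \eqref{gap1}, and every $e\in\EE$. There is a non-empty compact set $X(e,\TT)$ such that $x(\cdot,T_0;\xi)$ has property $\Ce$ with zero phases for all $\xi\in X(e,\TT)$. In particular, $\Sigma(\TT)=\bigcup_eX(e,\TT)$ lies within distance $c^*\ep$ of $\{\ga(0),0\}$.
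\end{theorem}

\begin{theorem}\label{T2}
Let $r>1$. There are $c^*,\ep_0>0$ such that the following holds for $0<\ep\le\ep_0$, every $\TT$ satisfying \eqref{minimal} and \eqref{gap1}, and every $e\in\EE$. There are phases with $|\al_j|\le\Lambda$ and a non-empty compact set $\bar X(e,\TT)$ such that $x(\cdot,T_0+\al_0;\xi)$ has property $\Ce$ with these phases for all $\xi\in\bar X(e,\TT)$.

If \eqref{isolated} holds too, then $|\al_j|\le\omega_\al(\ep)$. The function $\omega_\al$ is continuous and increasing, vanishes at $0$, and depends only on the system and on $\omega_M$.
\end{theorem}

\begin{theorem}\label{T3}
Let $r>1$ and assume \hyp{P1}. Then the first assertion of Theorem~\ref{T2} holds with \eqref{gap2} in place of \eqref{minimal} and \eqref{gap1}, and with $|\al_j|\le B_{2j}$ in place of $|\al_j|\le\Lambda$.
\end{theorem}

\begin{remark}
These are Theorems 2.6, 2.8 and 2.14 of \cite{CFP}, in the numbering of the arXiv version, where $\Lambda=\Lambda^1$ and $\mu=\delta\bar c$. There the gap conditions have $K_0(1+\nu)|\ln\ep|$ in place of $\Theta$, with $\nu\ge1$. The constant $K_0$ can be written as
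\[
K_0=\frac32\,\frac{\overline\sigma}{\underline\sigma}\Big(\frac1{|\la_s^+|}+\frac1{\la_u^-}\Big),
\]
where $\overline\sigma$ and $\underline\sigma$ are the larger and the smaller of $|\la_s^+|/(\la_u^++|\la_s^+|)$ and $\la_u^-/(\la_u^-+|\la_s^-|)$. Hence $K_0(1+\nu)|\ln\ep|\ge3(L^++L^-)>\Theta$, and every sequence $\TT$ allowed in \cite{CFP} is allowed here.
\end{remark}

\begin{remark}\label{R.phase}
Besides the two phase estimates of Theorem~\ref{T2}, the statement in \cite{CFP} contains a bound $|\al_j|\le\omega(\ep)$ with $\omega(0)=0$, where $\omega$ is chosen after $\ep$ and $\TT$. In that order of quantifiers it follows from $|\al_j|\le\Lambda$. With $\omega$ independent of $\ep$, it holds under \eqref{isolated} and can fail otherwise, see Example~\ref{Ex}.
\end{remark}

\section{Preliminary construction and lemmas}\label{S.prel}

In this section $\ep>0$ is small. The threshold for $\ep$, the constants $C$ and the $O(\cdot)$ terms depend only on the system.

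We first extend $f^\pm$ across $\Om^0$ near $0$ and near $\ga(0)$, keeping the first derivatives $\kappa$-H\"older continuous. For instance, in local coordinates with $y_2=G$, put $f^+(y_1,y_2)=3f^+(y_1,-y_2)-2f^+(y_1,-2y_2)$ for $y_2<0$. This gives two smooth equations
\begin{equation}\label{S}\tag{S$^\pm$}
\dot x=F^\pm(t,x):=f^\pm(x)+\ep g(t,x,\ep),
\end{equation}
each defined in a neighborhood of the corresponding closed half of $\Gamma$.

\emph{Time reversal} replaces $G$, $f^\pm$, $g(t,x,\ep)$, $\ga(t)$ by $-G$, $-f^\mp$, $-g(-t,x,\ep)$, $\ga(-t)$. It preserves the hypotheses. It exchanges $v_s^\pm$ with $v_u^\mp$ and $L^+$ with $L^-$, and it replaces $n$ by $-n$ and $\MM^\pm(\theta)$ by $\MM^\mp(-\theta)$. So it will be enough to study the $+$ equation.

\subsection{The flow near the origin}

Write $x=s\,v_s^++u\,v_u^+$. By \hyp{F0}, \hyp{F1} and \hyp{G}, along (S$^+$) we have
\begin{equation}\label{local}
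\dot s=\la_s^+s+o(|x|),\qquad \dot u=\la_u^+u+o(|x|),\qquad G(x)=s+u+o(|x|)
\end{equation}
as $(x,\ep)\to0$, uniformly in $t$.

By \hyp{F1}, the non-zero vectors $v_s^\pm-v_u^\pm$ are tangent to $\Om^0$ at $0$. Let $w$ be the unit vector in the direction of $v_s^+-v_u^+$. Then
\[
\rho(x)=w\cdot x
\]
is a coordinate on $\Om^0$ near $0$. Every line parallel to $w$ meets the polyline in \hyp{F2} exactly once, so the two sides of the polyline are reached from it by moving in the directions $w$ and $-w$. Thus \hyp{F2} says that $v_u^--v_s^-$ is a positive multiple of $w$. In other words, \emph{$\rho$ is unchanged by time reversal}. This is our only use of \hyp{F2}.

On $\Om^0$, \eqref{local} gives $u=-s+o(|s|)$, and therefore
\begin{equation}\label{oncurve}
x=s(v_s^+-v_u^+)+o(|s|),\qquad \nabla G\cdot F^+=(\la_s^+-\la_u^+)s+o(|s|).
\end{equation}
From this and from time reversal we get
\begin{equation}\label{cross}
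\sign\big(\nabla G(x)\cdot F^\pm(t,x)\big)=-\sign\rho(x)\ne0\qquad\text{for }x\in\Om^0\setminus\{0\}\text{ near }0 .
\end{equation}

\begin{lemma}\label{L.flow}
There is a compact neighborhood $U$ of $\Gamma$, independent of $\ep$, with the following properties.
\begin{itemize}
\item[(i)] A solution of \eqref{PS} with values in $U$ is determined by its value at one time.
\item[(ii)] Every sequence of solutions with values in $U$, defined on intervals which exhaust $\R$, has a subsequence converging locally uniformly to a solution on $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $U$ so that $U\cap\Om^0$ lies in two small discs around $\ga(0)$ and $0$. By \hyp{K} and \eqref{cross}, the numbers $\nabla G\cdot F^\pm$ have the same strict sign at each point of $U\cap\Om^0\setminus\{0\}$. Near such a point, $G$ is monotone along all solutions, in the same direction and with slope bounded away from zero. Also $|\dot x|\le C|x|$, so a solution, or a limit of solutions, which vanishes once vanishes identically.

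Thus the smooth equations to be followed before and after a crossing are prescribed, which gives (i). In (ii) a limit exists by the Arzel\`a--Ascoli theorem, and it satisfies the equation in $\Om^\pm$. If it is not zero, it inherits the bound on the slope, so it meets $\Om^0$ at isolated times.
\end{proof}

\subsection{A two-point problem with both ends on $\Om^0$}

By the stable manifold theorem \cite[Ch.~IX]{Ha}, $\ga(t)$ approaches $0$ tangentially to $v_s^+$ as $t\to+\infty$. Since $G(\ga(t))>0$, its coordinate $s$ is eventually positive. Moreover $\frac d{dt}\ln|\ga(t)|\to\la_s^+$. Using time reversal as well, we obtain
\begin{equation}\label{tail}
|\ga(\pm t)|\le\ep^2\qquad\text{for }t\ge\tfrac52L^\pm .
\end{equation}
Put $A(t)=f_x^+(\ga(t))$. Since $\tr A(t)\to\la_s^++\la_u^+$, we have $t^{-1}\ln|\psi^+(t)|\to-\la_u^+$, so $\psi^+$ decays exponentially. The identity $Aa\wedge b+a\wedge Ab=(\tr A)\,a\wedge b$ gives, for every $C^1$ function $z$,
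\begin{equation}\label{adjoint}
\frac d{dt}(\psi^+\wedge z)=\psi^+\wedge(\dot z-Az).
\end{equation}

\begin{lemma}\label{L.linear}
For all large $\ell$ the operator
\[
\LL z=\big(\dot z-Az,\ \nabla G(\ga(0))\cdot z(0),\ \nabla G(0)\cdot z(\ell)\big)
\]
is a bijection from $C^1([0,\ell],\R^2)$ onto $C^0([0,\ell],\R^2)\times\R\times\R$, and $\|z\|\le C\|\LL z\|$ with $C$ independent of $\ell$.
\end{lemma}

\begin{proof}
There are two boundary conditions for a two-dimensional system, so injectivity implies surjectivity. It is therefore enough to prove the estimate. If it fails, there are $\ell_k\to\infty$, $z_k$ and $t_k$ with $\|z_k\|=|z_k(t_k)|=1$ and $\|\LL z_k\|\to0$. Along a subsequence, either $t_k$ is bounded, or $\ell_k-t_k$ is bounded, or both tend to infinity. Move the origin of time to $0$, $\ell_k$ or $t_k$ respectively. By the Arzel\`a--Ascoli theorem, a further subsequence converges locally uniformly to a bounded function $z\not\equiv0$.

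In the first case $\dot z=A(t)z$ on $[0,\infty)$ and $\nabla G(\ga(0))\cdot z(0)=0$. By \eqref{adjoint}, $\psi^+\wedge z$ is constant, and it tends to $0$. So $z(0)$ is a multiple of $f^+(\ga(0))$, and \hyp{K} forces $z(0)=0$.

In the second case $\dot z=f_x^+(0)z$ on $(-\infty,0]$ and $\nabla G(0)\cdot z(0)=0$. Since $z$ is bounded, $z(0)$ is a multiple of $v_u^+$, and \hyp{F1} forces $z(0)=0$.

In the third case $\dot z=f_x^+(0)z$ on $\R$, and \hyp{F0} forces $z\equiv0$. Each case gives a contradiction.
\end{proof}

\begin{proposition}\label{P.arc}
For each choice of sign and all $\theta,m\in\R$ with $\ell:=\pm(m-\theta)\ge\frac52L^\pm$, equation \eqref{S} has a solution $x^\pm(t)=x^\pm(t;\theta,m)$, defined for $t$ between $\theta$ and $m$, such that:
\begin{itemize}
\item[(a)] $|x^\pm(t)-\ga(t-\theta)|\le C\ep$, and the endpoints $x^\pm(\theta)$, $x^\pm(m)$ lie on $\Om^0$ and depend continuously on $(\theta,m)$;
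\item[(b)] $\ep^{1.1\,\ell/L^\pm}\le\rho(x^\pm(m))\le|x^\pm(m)|\le\ep^{0.9\,\ell/L^\pm}$;
\item[(c)] $x^\pm(t)\in\Om^\pm$ for $t$ strictly between $\theta$ and $m$, so that $x^\pm$ solves \eqref{PS};
\item[(d)] $n\wedge\big(x^\pm(\theta)-\ga(0)\big)=\mp\ep\MM^\pm(\theta)+O(\ep^{1+\kappa})$.
\end{itemize}
\end{proposition}

\begin{proof}
Time reversal preserves $\rho$, so it suffices to treat $x=x^+$.

\emph{(a)} Write $x(\theta+t)=\ga(t)+z(t)$ for $t\in[0,\ell]$. Equation (S$^+$), together with $G(x(\theta))=G(x(m))=0$, is equivalent to $\LL z=\NN(z)$, where
\begin{align*}
\NN_1(z)&=f^+(\ga+z)-f^+(\ga)-Az+\ep g(\theta+\cdot,\ga+z,\ep),\\
\NN_2(z)&=\nabla G(\ga(0))\cdot z(0)-G(\ga(0)+z(0)),\\
\NN_3(z)&=\nabla G(0)\cdot z(\ell)-G(\ga(\ell)+z(\ell)).
\end{align*}
By \eqref{tail} and Lemma~\ref{L.linear}, $\|\LL^{-1}\NN(0)\|\le C_1\ep$ for some constant $C_1$. On the ball $\|z\|\le2C_1\ep$ of $C^0([0,\ell],\R^2)$, the map $\NN$ has Lipschitz constant $O(\ep^\kappa)$, because $f_x^+$ and $\nabla G$ are $\kappa$-H\"older continuous. Hence $\LL^{-1}\NN$ is a contraction of this ball into itself, and the problem has exactly one solution there.

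If $(\theta_k,m_k)\to(\theta,m)$, consider any limit point of the bounded sequence $x^+(\theta_k;\theta_k,m_k)$. By continuous dependence for (S$^+$), it is the initial value of a solution of the problem for $(\theta,m)$ in the same ball. By uniqueness it equals $x^+(\theta;\theta,m)$. The continuity of both endpoints follows.

\emph{(b)} Consider the double cone $\mathcal K=\{|u|\le2|s|\}$. By \eqref{local} there is a disc $D$ around $0$, independent of $\ep$, in which \eqref{cross} applies, $\Om^0\cap D\subset\mathcal K$, and
\begin{align}
|\dot s-\la_s^+s|&\le\tfrac1{20}|\la_s^+s| &&\text{on }\mathcal K\cap D,\label{rate}\\
\tfrac d{dt}(|u|-2|s|)&=2(\la_u^+-\la_s^+)|s|+o(|s|)>0 &&\text{on }\partial\mathcal K\cap D\setminus\{0\}.\label{cone}
\end{align}
Fix $R>0$, independent of $\ep$, such that $\ga(t)\in\frac12D$ for $t\ge R$ and $s>0$ at $\ga(R)$. For small $\ep$ we have $\ell>R$. By (a), $x(t)\in D$ on $J=[\theta+R,m]$, and $s(\theta+R)$ lies between two positive constants. In particular $x$ never vanishes, since $0$ solves (S$^+$).

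By \eqref{cone}, $x$ cannot enter $\mathcal K$ from outside during $J$. Since $x(m)\in\Om^0\cap D\subset\mathcal K$, it stays in $\mathcal K$ on all of $J$. Therefore $s>0$ on $J$, and integrating \eqref{rate} gives
\[
|\ln s(m)-\la_s^+\ell|\le\tfrac1{20}|\la_s^+|\ell+C .
\]
By \eqref{oncurve}, the ratios $\rho(x(m))/s(m)$ and $|x(m)|/s(m)$ lie between positive constants. These constants, and $C$, are absorbed on replacing $\frac1{20}$ by $\frac1{10}$, because $\ell\ge\frac52L^+\to\infty$ as $\ep\to0$. Since $\exp(\la_s^+\ell)=\ep^{\ell/L^+}$, this proves (b).

\emph{(c)} Since $s>0$ on $J$, \eqref{oncurve} shows that $G(x(t))$ has negative derivative at each of its zeros in $J$. So $m$ is its only zero in $J$, and $G(x(t))>0$ on $J\setminus\{m\}$.

On $[0,R]$ the function $G(x(\theta+t))$ vanishes at $t=0$ and is $O(\ep^\kappa)$-close to $G(\ga(t))$ in the $C^1$ norm. By \hyp{K}, the latter has positive derivative at $0$ and is positive on $(0,R]$. Hence $G(x(\theta+t))>0$ on $(0,R]$ as well.

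\emph{(d)} We have $\dot z-Az=\NN_1(z)=\ep g(\theta+t,\ga(t),0)+O(\ep^{1+\kappa})$. By (b) and \eqref{tail}, $z(\ell)=x(m)-\ga(\ell)=O(\ep^2)$. By \hyp{G} and \eqref{tail}, $g(\theta+t,\ga(t),0)=O(\ep^2)$ for $t\ge\ell$. Since $\psi^+$ is bounded and integrable, integrating \eqref{adjoint} over $[0,\ell]$ yields
\[
-f^+(\ga(0))\wedge z(0)=\ep\int_0^\infty\psi^+(t)\wedge g(\theta+t,\ga(t),0)\,dt+O(\ep^{1+\kappa}).
\]
Next, $\NN_2(z)=O(\ep^{1+\kappa})$, and so $n\cdot z(0)=O(\ep^{1+\kappa})$. The identity $a\wedge b=(n\cdot a)(n\wedge b)-(n\wedge a)(n\cdot b)$ then gives
\[
f^+(\ga(0))\wedge z(0)=\big(n\cdot f^+(\ga(0))\big)\big(n\wedge z(0)\big)+O(\ep^{1+\kappa}),
\]
and (d) follows.
\end{proof}

\section{A matching argument}\label{S.match}

We use the Poincar\'e--Miranda theorem \cite{Mi} in the following form. \emph{Let $Q$ be a product of finitely many compact intervals. To each coordinate associate a continuous function on $Q$ which is positive on one of the two faces where that coordinate is extreme, and negative on the other. Then these functions have a common zero in $Q$.}

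All three main theorems are consequences of the next statement.

\begin{theorem}\label{T.match}
Let $r>1$. There is $c^*>0$, and for each $\mu>0$ there is $\ep_0>0$, such that the following holds for $0<\ep\le\ep_0$. Let $\TT$ be increasing, and let $I_j=[p_j,q_j]\ni T_{2j}$ satisfy, for all $j\in\Z$,
\begin{gather}
\MM(p_j)\MM(q_j)<0,\qquad |\MM(p_j)|,\ |\MM(q_j)|\ge\mu,\label{W1}\\
T_{2j-1}+\Theta\le p_j<q_j\le T_{2j+1}-\Theta.\label{W2}
\end{gather}
Then for every $e\in\EE$ some solution has property $\Ce$ with phases such that $\al_j=0$ if $e_j=0$, and
\begin{equation}\label{phase}
T_{2j}+\al_j\in I_j,\qquad |\MM(T_{2j}+\al_j)|\le c^*\ep^\kappa\qquad\text{if }e_j=1 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: a finite chain.} Fix $N\ge1$. Let $j_0<\dots<j_d$ be the indices $-N$, $N$ and those $j$ with $|j|<N$ and $e_j=1$. Set $\theta_0=T_{-2N}$ and $\theta_d=T_{2N}$. The unknowns are
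\[
\theta_k\in I_{j_k}\quad(0<k<d),\qquad \zeta_k\in[0,1]\quad(0\le k<d).
\]
Put
\[
m_k=(1-\zeta_k)\big(\theta_k+\tfrac52L^+\big)+\zeta_k\big(\theta_{k+1}-\tfrac52L^-\big).
\]
By \eqref{W2}, $\theta_{k+1}-\theta_k\ge2\Theta=6\max\{L^+,L^-\}$. So Proposition~\ref{P.arc} provides the arcs
\[
y_k^+=x^+(\cdot\,;\theta_k,m_k)\ \text{ on }[\theta_k,m_k],\qquad
y_k^-=x^-(\cdot\,;\theta_{k+1},m_k)\ \text{ on }[m_k,\theta_{k+1}].
\]
Their jumps at the junctions are measured by
\begin{align*}
\Phi_k&=n\wedge\big(y_{k-1}^-(\theta_k)-y_k^+(\theta_k)\big) &&(0<k<d),\\
\Delta_k&=\rho(y_k^+(m_k))-\rho(y_k^-(m_k)) &&(0\le k<d),
\end{align*}
which are continuous functions of the unknowns.

By Proposition~\ref{P.arc}(d),
\begin{equation}\label{jump}
\Phi_k=\ep\MM(\theta_k)+O(\ep^{1+\kappa}).
\end{equation}
If $\ep_0^\kappa$ is small compared with $\mu$, then \eqref{W1} shows that $\Phi_k$ has opposite signs on the faces $\theta_k=p_{j_k}$ and $\theta_k=q_{j_k}$.

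On the face $\zeta_k=0$, the arc $y_k^+$ lasts $\frac52L^+$ and the arc $y_k^-$ lasts at least $\frac72L^-$. By Proposition~\ref{P.arc}(b),
\[
\Delta_k\ge\ep^{2.75}-\ep^{3.15}>0 .
\]
In the same way $\Delta_k<0$ on the face $\zeta_k=1$.

By the Poincar\'e--Miranda theorem, all the $\Phi_k$ and $\Delta_k$ vanish for some choice of the unknowns. Now $x\mapsto n\wedge x$ is injective on $\Om^0$ near $\ga(0)$, and $\rho$ is injective on $\Om^0$ near $0$. So the arcs join to form a solution $x_N$ of \eqref{PS} on $[T_{-2N},T_{2N}]$.

\emph{Step 2: the estimates.} For $|j|<N$, set $\al_j^N=\theta_k-T_{2j}$ if $j=j_k$, and $\al_j^N=0$ if $e_j=0$. These numbers satisfy \eqref{phase}, by \eqref{jump}. By Proposition~\ref{P.arc}(a) and \eqref{tail},
\begin{equation}\label{sum}
x_N(t)=\ga(t-\theta_k)+\ga(t-\theta_{k+1})+O(\ep)\qquad\text{for }t\in[\theta_k,\theta_{k+1}].
\end{equation}
Suppose that such a $t$ belongs to $[T_{2j-1},T_{2j+1}]$, with $|j|<N$. Then $j\in\{j_k,j_{k+1}\}$ exactly when $e_j=1$. Whenever $j_i\ne j$, \eqref{W2} gives $|t-\theta_i|\ge\Theta$, and so $|\ga(t-\theta_i)|\le\ep^2$. Thus \eqref{sum} reduces to \eqref{Ce} for $|j|<N$. The constant $c^*$ in both estimates depends only on the system.

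\emph{Step 3: the limit.} Each $x_N$ stays within $C\ep$ of $\Gamma$, hence in $U$, and $T_{2j}+\al_j^N$ belongs to the compact interval $I_j$. By Lemma~\ref{L.flow}(ii) and a diagonal argument, along a subsequence $N\to\infty$ the functions $x_N$ converge to a solution on $\R$ and each $\al_j^N$ converges. Both \eqref{Ce} and \eqref{phase} pass to the limit.
\end{proof}

\section{Proof of the main results}\label{S.proof}

Once $c^*$ is fixed and $\ep_0$ is small enough, every solution with property $\Ce$ stays in $U$. By Lemma~\ref{L.flow}, the solutions having this property with given phases are determined by their values at any fixed time, and these values form a compact set. We take this set, at time $T_0$ or $T_0+\al_0$, as $X(e,\TT)$ or $\bar X(e,\TT)$. It remains to produce one solution with suitable phases.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Apply Theorem~\ref{T.match} with $I_j=[\beta_{2j},\beta'_{2j}]$ and $\mu=\bar c$. Assumption \hyp{P1} gives \eqref{W1}, and \eqref{gap2} gives \eqref{W2}. The interval $I_j$ has length $B_{2j}$, so $|\al_j|\le B_{2j}$.
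\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Apply Theorem~\ref{T.match} with $I_j=[\aup_j,\adown_j]$. Conditions \eqref{minimal} and \eqref{gap1} give \eqref{W1}, \eqref{W2} and $|\al_j|\le\Lambda$. If \eqref{isolated} holds, then \eqref{phase} gives $\omega_M(|\al_j|)\le c^*\ep^\kappa$. Extend $\omega_M$ to a homeomorphism of $[0,\infty)$ and take $\omega_\al(\ep)=\omega_M^{-1}(c^*\ep^\kappa)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Here $\kappa=1$, and $\MM''$ is bounded because $g_{tt}$ is bounded and $\psi^\pm$ are integrable. By \eqref{nondeg} there is $h\in(0,\Lambda]$, independent of $j$, $\ep$ and $\TT$, such that $|\MM'|\ge C_M/2$ on $I_j=[T_{2j}-h,T_{2j}+h]$. Theorem~\ref{T.match} applies with $\mu=C_Mh/2$, and \eqref{phase} gives $|\al_j|\le2c^*\ep/C_M$. Since $\ga$ is Lipschitz continuous, we may replace every $\al_j$ by $0$ in \eqref{Ce}, after multiplying $c^*$ by $1+2\|\dot\ga\|/C_M$. The last assertion is \eqref{Ce} at $t=T_0$.
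\end{proof}

\section{Semi-conjugacy with the Bernoulli shift}\label{S.shift}

The semi-conjugacy of \cite[\S6]{CFP} also follows. In the setting of Theorem~\ref{T1} or of Theorem~\ref{T2}, let $\mathcal S$ be the set of pairs $(x,e)$ such that $x$ has property $\Ce$. We require zero phases in the first case, and allow any phases with $|\al_j|\le\Lambda$ in the second. Set $\Sigma_k=\{x(T_{2k})\mid(x,e)\in\mathcal S\}$, and let $\sigma(e)_j=e_{j+1}$ be the shift on $\EE$.

\begin{theorem}
For small $\ep$ and every $k\in\Z$, the set $\Sigma_k$ is compact and $P_k(\xi)=x(T_{2k+2},T_{2k};\xi)$ is a homeomorphism of $\Sigma_k$ onto $\Sigma_{k+1}$. Moreover there are continuous surjections $\Psi_k:\Sigma_k\to\EE$ with $\Psi_{k+1}\circ P_k=\sigma\circ\Psi_k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L.flow}(ii) and the bound on the phases, $\mathcal S$ is compact for locally uniform convergence in $x$ and the product topology in $e$. Let $\delta_0=\min_{|t|\le\Lambda}|\ga(t)|>0$. If $c^*\ep<\delta_0/2$, then $e_j=1$ exactly when $|x(T_{2j})|>\delta_0/2$, so $x$ determines $e$. By Lemma~\ref{L.flow}(i), the map $(x,e)\mapsto x(T_{2k})$ is then a continuous bijection of $\mathcal S$ onto $\Sigma_k$, hence a homeomorphism. This proves the assertions on $\Sigma_k$ and $P_k$. The map $\Psi_k(x(T_{2k}))=\sigma^k(e)$ is continuous and satisfies the stated identity. It is onto because every $e\in\EE$ occurs in $\mathcal S$.
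\end{proof}

\section{An example}\label{S.ex}

The following smooth system shows that, under \eqref{minimal} alone, the phases need not tend to $0$ with $\ep$, as claimed in Remark~\ref{R.phase}.

\begin{example}\label{Ex}
On a large disc take $G=-x_2$ and
\[
f^\pm=(x_2,\ x_1-x_1^3),\qquad g=\big(0,\ (p(t)\chi(x)-\sin\ep)\,x_2\big),
\]
and let $\ga=(\ga_1,\ga_2)$ be the homoclinic trajectory with $\ga(0)=(\sqrt2,0)$. Put $\eta=1/100$. The function $p$ is smooth, odd and $1$-periodic, zero on $[0,2\eta]$ and positive on $(2\eta,1/2)$. The function $\chi\ge0$ is smooth, and is positive exactly on the open disc with center $\ga(0)$ whose boundary contains $\ga(\pm\eta)$.

Then $\MM(\theta)$ is a positive multiple of $\int_\R\ga_2(t)^2\chi(\ga(t))\,p(t+\theta)\,dt$. It vanishes for $|\theta|\le\eta$ and has the sign of $\theta$ for $\eta<|\theta|\le4\eta$. So \hyp{P1} holds, and \eqref{minimal} holds with $\Lambda=8\eta$ whenever the $T_{2j}$ are integers.

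Let $T_0=0$, and let $e_j=1$ only for $j=0$. Fix any $c^*$, and suppose that $x$ has property $\Ce$ with $|\al_0|\le\eta/2$. For small $\ep$, \eqref{Ce} shows that $\chi(x(t))\ne0$ only if $|t|<2\eta$, and there $p(t)=0$. Hence $x$ solves the damped equation $\ddot x_1=x_1-x_1^3-(\ep\sin\ep)\dot x_1$. It stays close to the saddle for large $|t|$, so it is a non-constant homoclinic solution. This is impossible, because the energy strictly decreases. Therefore $|\al_0|>\eta/2$ for all small $\ep$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BF02} F. Battelli, M. Fe\v ckan, \emph{Chaos arising near a topologically transversal homoclinic set}, Topol. Methods Nonlinear Anal. \textbf{20} (2002), 195--215.

\bibitem{BF11} F. Battelli, M. Fe\v ckan, \emph{On the chaotic behaviour of discontinuous systems}, J. Dynam. Differential Equations \textbf{23} (2011), 495--540.

\bibitem{BSS} C. Buzzi, P. Santana, L. V. M. F. Silva, \emph{Homoclinic theorems for piecewise smooth vector fields}, arXiv:2607.09618.

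\bibitem{CF} A. Calamai, M. Franca, \emph{Melnikov methods and homoclinic orbits in discontinuous systems}, J. Dynam. Differential Equations \textbf{25} (2013), 733--764.

\bibitem{CFP1} A. Calamai, M. Franca, M. Posp\'\i\v sil, \emph{On the dynamics of non-autonomous systems in a neighborhood of a homoclinic trajectory}, arXiv:2411.01181.

\bibitem{CFP2} A. Calamai, M. Franca, M. Posp\'\i\v sil, \emph{Some contributions on Melnikov chaos for smooth and piecewise-smooth planar systems: ``trajectories chaotic in the future''}, arXiv:2503.03388.

\bibitem{CFP} A. Calamai, M. Franca, M. Posp\'\i\v sil, \emph{A new construction for Melnikov chaos in piecewise-smooth planar systems}, arXiv:2507.15543; to appear in J. Dynam. Differential Equations.

\bibitem{FP} M. Franca, M. Posp\'\i\v sil, \emph{New global bifurcation diagrams for piecewise smooth systems: transversality of homoclinic points does not imply chaos}, J. Differential Equations \textbf{266} (2019), 1429--1461.

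\bibitem{Ha} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{HL} D. Hua, X. Liu, \emph{Limit cycle bifurcations near nonsmooth homoclinic cycle in discontinuous systems}, J. Dynam. Differential Equations.

\bibitem{Lin} X.-B. Lin, \emph{Using Melnikov's method to solve \v Silnikov's problems}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{116} (1990), 295--325.

\bibitem{Me} V. K. Melnikov, \emph{On the stability of the center for time-periodic perturbations}, Trans. Moscow Math. Soc. \textbf{12} (1963), 1--57.

\bibitem{Mi} C. Miranda, \emph{Un'osservazione su un teorema di Brouwer}, Boll. Un. Mat. Ital. (2) \textbf{3} (1940), 5--7.

\bibitem{Pa} K. J. Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations \textbf{55} (1984), 225--256.

\bibitem{SSTC} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, L. O. Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}, World Scientific, Singapore, 1998.

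\end{thebibliography}
\end{document}
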